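# Unification with cancellation: C₌L and coNP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubert and Bagnol characterized NL by nilpotency in a complex algebra built from unification. Their theorem covers only observations whose coefficients all equal 1. The same holds for its later extensions to balanced flows and to flows with a stack, the latter characterizing P. We remove this restriction. The full observation algebra recognizes exactly C₌L, and with a stack it recognizes exactly coNP. Without a stack, we determine the recognized class over every commutative semiring.

## 1. Setting and results

### 1.1 Definitions

Terms are built from variables, infinitely many constants, and function symbols. These include a binary symbol $\bullet$, written associating to the right.

A *flow* is a pair $t\leftharpoonup u$ with $\mathrm{Var}(t)\subseteq\mathrm{Var}(u)$, taken up to renaming. Its *body* is $u$. It acts on closed terms as the partial map $u\theta\mapsto t\theta$. After renaming variables apart, the product $(t\leftharpoonup u)(v\leftharpoonup w)$ is $t\theta\leftharpoonup w\theta$, where $\theta$ is a most general unifier of $u$ and $v$. The product is $0$ if there is no unifier. Products act by composition.

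Semirings have $0\ne1$ and need not be commutative. We write $\mathbb B$ for the Boolean semiring. An *$S$-wiring* is a finite linear combination of flows with coefficients in a semiring $S$.

For a word $w=c_1\cdots c_n$, put $m=n+1$ and $c_0=\star$, a new letter. Take reserved *position constants* $\mathtt p_i$, and write $t\rightleftharpoons u$ for $(t\leftharpoonup u)+(u\leftharpoonup t)$. The word is represented by
$$W_w=\sum_{i\in\mathbb Z_m}x\bullet c_i\bullet\mathtt r\bullet(\mathtt p_i\bullet y)\ \rightleftharpoons\ x\bullet c_{i+1}\bullet\mathtt l\bullet(\mathtt p_{i+1}\bullet y).$$
A wiring $\phi$ without position constants *recognizes* the language $\{w:\phi W_w\text{ is nilpotent}\}$. We consider three kinds of such wirings.

* A *permutation observation* [1] uses only flows
$$s'\bullet c'\bullet d'\bullet(z_1\bullet\cdots\bullet z_k\bullet y)\leftharpoonup s\bullet c\bullet d\bullet(z_{\sigma(1)}\bullet\cdots\bullet z_{\sigma(k)}\bullet y).$$
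Here $s,s'$ are closed terms called states, $c,c'$ are letters, $d,d'\in\{\mathtt l,\mathtt r\}$, and $\sigma$ is a permutation. For $S=\mathbb C$ these wirings form the algebra $\mathcal O_\Sigma$ of [1].
* A *balanced observation* [2] uses only flows in which all occurrences of each variable have the same depth.
* A *stack observation* [3] is a balanced observation with one extra component, on which unary flows act and the word acts trivially.

We treat the stack as part of the coefficients. For a unary symbol $a$, write $a$ for the flow $a(x)\leftharpoonup x$ and $a^*$ for $x\leftharpoonup a(x)$. Then
$$a^*a=1,\qquad a^*b=0\quad(a\ne b).$$
The unary $R$-wirings form a semiring $\mathrm{St}(R)$ with basis $uv^*$, where $u,v$ are words. A stack observation over $R$ is thus a balanced observation over $\mathrm{St}(R)$. The papers [1–3] arrange the components of terms in different orders, which does not affect the arguments below.

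GapL consists of the functions given by the total weight of the source–sink paths in a logspace-computable layered graph with weights $\pm1$. It is closed under uniform sums and products of polynomially many terms [5]. The class $\mathrm{C_=L}$ consists of the languages $\{w:g(w)=0\}$ with $g\in\mathrm{GapL}$, and $\mathrm{Mod}_p\mathrm L$ of the languages $\{w:p\nmid g(w)\}$. Both are closed under intersection, and $\mathrm{Mod}_p\mathrm L$ is closed under complement, for $p$ prime [5, 6].

### 1.2 Previous results

Aubert and Bagnol [1] proved that permutation observations with all coefficients 1 recognize exactly NL, and that the isometric ones recognize exactly L. With Pistone and Seiller [2] they extended this to balanced and deterministic balanced observations over $\mathbb B$. With Seiller [3] they proved that stack observations over $\mathbb B$ recognize exactly P. Seiller [4] obtained probabilistic classes in the different framework of graphings.

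The journal version of [1] suggests that negative coefficients could let branches of a computation interact. To my knowledge, no characterization by nilpotency was known for coefficients that can cancel.

### 1.3 New results

Let $R$ be a commutative semiring, and let $V(R)$ be the ideal of elements having an additive inverse. Define a set $\chi(R)$ of *types* as follows.

* $\mathbb B\in\chi(R)$ if $1\notin V(R)$.
* $0\in\chi(R)$ if some $v\in V(R)$ satisfies $kv^j\neq0$ for all integers $k,j\ge1$.
* A prime $p$ lies in $\chi(R)$ if some non-nilpotent element is annihilated by a power of $p$.

This set is nonempty. Indeed, if $1\in V(R)$, then $R$ is a ring. Take $v=1$ in characteristic 0, and $v=k$ in characteristic $p^ek$ with $e\geq1$ and $p\nmid k$.

Put $\mathcal C_{\mathbb B}=\mathrm{NL}$, $\mathcal C_0=\mathrm{C_=L}$ and $\mathcal C_p=\mathrm{Mod}_p\mathrm L$.

**Theorem A.** *Over any commutative semiring $R$, permutation observations and balanced observations recognize the same languages. These are exactly the finite intersections of languages from the classes $\mathcal C_\kappa$, $\kappa\in\chi(R)$.*

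*In particular, the full algebra $\mathcal O_\Sigma$ recognizes exactly $\mathrm{C_=L}$, and coefficients $\pm1$ suffice.*

The cases $R=\mathbb N$ and $R=\mathbb B$ recover the NL theorems of [1, 2]. Corollary 6 treats the deterministic statement.

**Theorem B.** *Stack observations over a commutative semiring $R$ recognize:*

1. *exactly P, if $\chi(R)=\{\mathbb B\}$;*
2. *exactly coNP, if $\chi(R)$ contains 0 and no prime, for example if $R=\mathbb Z$ or $\mathbb C$;*
3. *a class containing coNP and contained in the counting hierarchy CH, if $\chi(R)$ contains a prime.*

I do not determine the exact class in case 3.

The upper bound in case 2 uses the uniform zero-free half-plane for Dedekind zeta functions established in preprints of 2026. It is stated as (Z) in Section 6, and it also follows from GRH. Nothing else depends on (Z). Without it, our proof gives the bounds of case 3 in case 2.

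## 2. Observations and matrices

Let $\mathrm{Nil}(S)$ be the class of languages $\{w:M_w\text{ is nilpotent}\}$, where $M_w$ is a logspace-computable square matrix with entries in a fixed finite set $E\subseteq S$.

**Proposition 1.** *Over every semiring $S$, both permutation observations and balanced observations recognize exactly $\mathrm{Nil}(S)$. Matrices with entries in $E$ are simulated with coefficients in $E\cup\{1\}$.*

Cancellation creates two difficulties. First, a wiring can vanish on all pointer configurations without being zero, as an antisymmetrizer on more than $m$ pointers does. Second, only runs of equal length can cancel, so simulations must be timed exactly. The next lemma handles the first difficulty.

**Lemma 2.** *A nonzero wiring $G$ has a body $u$ with the following property. If $\theta$ replaces the variables of $u$ by distinct constants not occurring in $G$, then $G(u\theta)\ne0$.*

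*Proof.* Choose $u$ maximally general among the bodies of $G$. If a flow of $G$ with body $u'$ applies to $u\theta$, then $u$ is an instance of $u'$. By maximality, $u'$ is a renaming of $u$. Distinct flows with body $u$ send $u\theta$ to distinct terms, so their coefficients do not cancel. ∎

### From observations to matrices

Fix $\phi$. We give a set $X_w$ of closed terms that is stable under the flows of $\phi$ and $W_w$. It will also contain an instance, by distinct fresh constants, of every body in every positive power of $\phi W_w$.

Suppose $\phi$ is a permutation observation whose permutations have length at most $k$, where $k\ge1$. Take the terms
$$s\bullet c\bullet d\bullet(a_1\bullet\cdots\bullet a_j),\qquad 1\le j\le k+1,$$
where $s$ is a state of $\phi$ and each $a_i$ is a position of $w$ or one of $k+1$ fresh constants. Both properties follow from the shape of the flows.

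Suppose instead that $\phi$ is balanced, and let $h$ bound the heights of the flows of $\phi$ and $W_w$. Products of balanced flows of height at most $h$ are balanced of height at most $h$ [2]. This is because unification only replaces a variable by a subterm lying at the same depth. Take all closed terms of height at most $h$ over the symbols of $\phi$ and $W_w$ and a sufficiently large fixed number of fresh constants.

By Lemma 2, $\phi W_w$ is nilpotent if and only if its matrix on $X_w$ is. The terms of $X_w$ have bounded size over $O(m)$ symbols, so this matrix is logspace-computable. At most one flow of $W_w$ applies to any closed term. Hence each entry is a sum of a subfamily of the coefficients of $\phi$, and there are finitely many possible entries.

### From matrices to observations

**Step 1: machines.** A *machine* has finitely many states and $k$ pointers in $\mathbb Z_m$. Each state $q$ has an active pointer $r(q)$. A transition $(q,c)\to(q',\delta)$, with $\delta=\pm1$, carries a weight in $S$. It applies when $r(q)$ reads $c$, moves $r(q')$ by $\delta$, and enters $q'$. Let $T_w$ be the weighted transition matrix on configurations. Call the machine *fair* if, for each $w$, every sufficiently long run moves every pointer.

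Let $\mathbf z_q$ be the list $z_1\bullet\cdots\bullet z_k\bullet y$ with $z_1$ and $z_{r(q)}$ exchanged. To a transition of weight $\lambda$ associate
$$\lambda\sum_{c',d}\bigl(q'\bullet c'\bullet d'\bullet\mathbf z_{q'}\leftharpoonup q\bullet c\bullet d\bullet\mathbf z_q\bigr),$$
where $d'=\mathtt r$ if $\delta=1$ and $d'=\mathtt l$ otherwise. Let $\phi$ be the sum over all transitions. We claim that, for a fair machine, $\phi W_w$ is nilpotent exactly when $T_w$ is.

It is equivalent to consider $F=W_w\phi$. Its image lies in the span of the terms
$$q\bullet c_i\bullet d\bullet(\mathtt p_i\bullet a_2\bullet\cdots\bullet a_k\bullet b).$$
On these terms $F$ performs the transitions of the machine, because $W_w$ keeps only the correct guess $c'$. The tail $b$ never changes. If some $a_j$ is not a position of $w$, moving it gives 0. By fairness, a fixed power of $F$ therefore kills all such terms.

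On the remaining terms with a fixed $b$, let $\pi$ be the surjection onto configurations that forgets $d$. We have $\pi F=T_w\pi$. Since $F$ ignores $d$, we also have $F=U\pi$ for some $U$. Thus
$$F^{N+1}=UT_w^N\pi,\qquad \pi F^N=T_w^N\pi.$$
The claim follows from Lemma 2.

To obtain a balanced observation instead, write the same data as
$$(q\bullet q\bullet\mathtt A(z_2,\dots,z_k))\bullet c\bullet d\bullet(z_1\bullet y).$$
All pointers now have depth 4, and the same argument applies.

**Step 2: exactly timed programs.** Give the machine a finite memory and a dummy pointer. An *instruction* reads the letter under a pointer $r$. It then aborts, or updates the memory and adds some $\delta\in\{-1,0,1\}$ to $r$. It may be nondeterministic and weighted.

We implement each instruction by exactly four transitions. First move $r$ by $+1$ and then $-1$, which exposes its letter. If $\delta\ne0$, move $r$ by $\delta$ and the dummy by $-\delta$. If $\delta=0$, move the dummy by $+1$ and then $-1$. Every instruction thus preserves the sum of all pointers and ends with the dummy active.

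A *loop* has a private counter. It repeatedly executes its body and increments the counter, and it exits when the counter reads $\star$. A *program* is a sequence of instructions and nested loops. Programs have two properties:

* From any configuration, a program ends or aborts within a time bounded in terms of $m$.
* If all counters start at 0, every loop makes exactly $m$ iterations. All non-aborted runs then have the same length.

One loop suffices for each of the following operations.

* *Reset a pointer:* increment it unless it reads $\star$.
* *Transfer $j$ into a zero pointer $i$:* unless $j$ reads $\star$, decrement $j$ and increment $i$.
* *Test equality:* increment both pointers, recording whether they read $\star$ together. Both end unchanged.
* *Guess a value:* start at 0 with a flag raised. While it is raised, either increment or lower the flag. Abort if it is still raised at the end. Each value arises from exactly one run.

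**Step 3: the simulation.** For the empty word, replace $M_w$ by $(0)$ or $(1)$ as appropriate, and treat this case in finite memory. Pad with zeros so that $M_w$ is indexed by $\mathbb Z_m^a$ for a fixed $a$.

For $\lambda\in E$, the condition $M_w[j,i]=\lambda$ is a logspace property of the word $\star w$ with $2a$ marked positions. It is therefore recognized by a deterministic two-way multihead automaton [7]. For $m\ge2$, accepting runs take at most $m^e$ steps for a fixed $e$. A program simulates that many steps with $e$ nested loops, finding the marks by equality tests and idling after the automaton halts.

Our machine has tuples of pointers $i,j$ and repeats the following round forever.

1. Read all non-dummy pointers. Abort unless all of them outside $i$ are 0.
2. Guess $j$.
3. Compute $M_w[j,i]$ and execute one instruction of that weight.
4. Reset $i$, transfer $j$ into $i$, reset the work pointers, and clear the memory.

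All other weights are 1. The machine is fair, because a complete round moves every pointer.

Call a configuration at the start of a round a *checkpoint* if it passes the test in line 1. A checkpoint is determined by $i$ and the sum of all pointers. All complete rounds from checkpoints have the same length $\ell$, and $T_w^\ell$ acts on checkpoints as $M_w\otimes I_m$. Hence if $T_w$ is nilpotent, so is $M_w$.

Conversely, there is a bound $B$ such that every run of length $B$ meets a checkpoint. If $M_w^N=0$, group the runs by their prefix up to the first checkpoint. This gives $T_w^{B+\ell N}=0$, and Proposition 1 is proved. ∎

## 3. Reducing the coefficients

The *type* of a field is its characteristic, and the type of $\mathbb B$ is $\mathbb B$. Let $\mathbb F_\kappa$ be the prime field of characteristic $\kappa$, so that $\mathbb F_0=\mathbb Q$.

**Lemma 3.** *Let $E$ be a finite subset of a commutative semiring $R$. There are a subsemiring $R_0\supseteq E$ and finitely many homomorphisms $h_i:R_0\to K_i$ such that:*

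1. *each $K_i$ is $\mathbb B$ or a finitely generated field, and its type lies in $\chi(R)$;*
2. *a matrix over $R_0$ or $\mathrm{St}(R_0)$ is nilpotent if and only if all its images are.*

*Proof.* Let $R_0$ be generated by $E$, together with $-1$ if it exists in $R$. Put $V=V(R_0)$. Let $\iota:R_0\to A$ be the map to the ring of differences, so that $\iota(v)=0$ exactly when $v+z=z$ for some $z$. Then
$$v\in V,\ \iota(v)=0\quad\Longrightarrow\quad v^2=0.\tag{1}$$
Indeed, $v^2+zv=zv$, and $zv\in V$ can be cancelled.

The ring $A$ is finitely generated, so it has finitely many minimal primes. Take as the $h_i$:

* all homomorphisms $R_0\to\mathbb B$, of which there are finitely many;
* the maps $R_0\to\mathrm{Frac}(A/\mathfrak p)$, for the minimal primes $\mathfrak p$ not containing the ideal $\iota(V)$.

*Types.* A homomorphism to $\mathbb B$ forces $1\notin V$, and hence $\mathbb B\in\chi(R)$.

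For one of the chosen primes $\mathfrak p$, take $v\in V$ with $\iota(v)\notin\mathfrak p$. If $A/\mathfrak p$ has characteristic 0, then $v$ witnesses $0\in\chi(R)$. Suppose it has characteristic $p$. By minimality of $\mathfrak p$, we have $p^e\alpha=0$ for some $e$ and some $\alpha\notin\mathfrak p$. Choose $u\in V$ with $\iota(u)=\alpha\iota(v)$. Then $u^2$ is not nilpotent, and $p^{2e}u^2=0$ by (1). So $p\in\chi(R)$.

*An element $x$ killed by all $h_i$ is nilpotent.* We first show that some power of $x$ lies in $V$, by a standard prime ideal argument for semirings (cf. [8]).

Call an ideal $I$ *hereditary* if $y+z\in I$ implies $y\in I$. The ideal $V$ is hereditary. If it contains no power of $x$, extend it to a hereditary ideal $I$ that is maximal with this property. For $a\notin I$, the hereditary ideal
$$\{y:\ y+z\in I+R_0a\text{ for some }z\}$$
then contains a power of $x$. For $a,b\notin I$, multiplying the two resulting relations gives $x^j+z\in I+R_0ab$ for some $j,z$. Therefore $ab\notin I$. The indicator function of the complement of $I$ is then a homomorphism to $\mathbb B$ sending $x$ to 1, a contradiction.

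So $x^j\in V$ for some $j$. The element $\iota(x^j)$ lies in every minimal prime, whether or not that prime contains $\iota(V)$. It is therefore nilpotent, and by (1) so is $x$.

Finally, suppose all images of a matrix are nilpotent. Then some power of the matrix has only nilpotent coefficients. These are finitely many and central, so a higher power is 0. The converse is clear. ∎

**Lemma 4.** *Let $\kappa\in\chi(R)\setminus\{\mathbb B\}$, with witness $v$. A matrix $M$ over $\mathbb Z$ or $\mathrm{St}(\mathbb Z)$ becomes nilpotent over $\mathbb F_\kappa$ if and only if $vM$ is nilpotent over $R$.*

*Proof.* Since $v\in V(R)$, its integer multiples are defined, and $(vM)^j=v^jM^j$. For $\kappa=0$, this vanishes exactly when $M^j$ does.

Let $\kappa=p$ and $p^ev=0$. If $M^j\equiv0\pmod p$, then $M^{je}\equiv0\pmod{p^e}$, so $vM$ is nilpotent. Otherwise every $M^j$ has a coefficient $k$ prime to $p$, and then $kv^j\ne0$. ∎

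Similarly, if $\mathbb B\in\chi(R)$, no positive integer vanishes in $R$. A matrix with coefficients in $\mathbb N$ is then nilpotent over $R$ exactly when it is nilpotent over $\mathbb N$.

**Lemma 5.** *In testing nilpotency of matrices over $K$ or $\mathrm{St}(K)$, where $K$ is a finitely generated field, a fixed finite set of coefficients can be replaced in logspace by a fixed finite subset of $\mathbb Z[y_1,\dots,y_r]$ or $\mathbb F_p[y_1,\dots,y_r]$, according to the characteristic.*

*Proof.* The field $K$ is a finite extension of some $\mathbb F_\kappa(y_1,\dots,y_r)$. Replace each scalar by its multiplication matrix in a fixed basis. Then multiply the whole matrix by a common denominator. Neither operation affects nilpotency. ∎

## 4. Proof of Theorem A

By Proposition 1, it suffices to determine $\mathrm{Nil}(R)$.

**Upper bound.** By Lemma 3, we need only consider $\mathbb B$ and finitely generated fields. Over $\mathbb B$, nilpotency is acyclicity, which is in $\mathrm{coNL}=\mathrm{NL}$.

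Over a field, apply Lemma 5. A $D\times D$ matrix $M$ is nilpotent exactly when $M^D=0$. Since $r$ is fixed, the entries of $M^D$ have polynomially many coefficients $g_\alpha$ in total. Each is a GapL function, taken modulo $p$ in characteristic $p$. To see this, use the layered graph whose vertices record the step, the matrix index and the exponent vector accumulated so far. All these coefficients vanish exactly when
$$\sum_\alpha g_\alpha^2=0,\qquad\text{respectively}\qquad p\nmid\prod_\alpha(1-g_\alpha^{p-1}).$$
These are $\mathrm{C_=L}$ and $\mathrm{Mod}_p\mathrm L$ conditions.

**Lower bound.** Take a layered graph whose source–sink paths have length $\ell$ and total weight $g$. Add an edge of weight 1 from the sink to the source. Every cycle uses this edge, so the adjacency matrix satisfies
$$\det(I-tM)=1-gt^{\ell+1}.$$
Thus $M$ is nilpotent over $\mathbb F_\kappa$ exactly when $g=0$ in $\mathbb F_\kappa$. Lemma 4 gives $\mathcal C_\kappa\subseteq\mathrm{Nil}(R)$ for $\kappa\in\chi(R)\setminus\{\mathbb B\}$.

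With all weights 1, the same construction expresses non-reachability, which handles $\kappa=\mathbb B$. Direct sums of matrices give intersections. ∎

The deterministic part of [1] has two natural extensions, and they behave differently. Call an observation *deterministic* if at most one of its flows applies to any closed term. For complex permutation observations, let $\dagger$ reverse flows and conjugate coefficients.

**Corollary 6.** *Deterministic permutation or balanced observations over any commutative semiring recognize exactly L. The partial isometries of $\mathcal O_\Sigma$, meaning the elements with $\psi\psi^\dagger\psi=\psi$, recognize exactly $\mathrm{C_=L}$.*

*Proof.* For a deterministic observation, the matrix on $X_w$ has at most one nonzero entry per column. It is nilpotent exactly when the weight of every cycle is nilpotent. By commutativity, this depends only on the set of entries occurring on the cycle. It can therefore be tested in logspace by following each cycle. Conversely, the deterministic observations for L in [1, 2] have coefficients 1 and behave identically over every semiring.

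For the second statement, take a complex permutation observation $\phi$ built in Section 2. It lies in a finite-dimensional C\*-algebra $M_d(\mathbb C)\otimes\mathbb C[\mathfrak S_k]$, with unit $e$. Rescale it so that $\|\phi\|\le1$. Let $J$ rename its states to fresh copies, so that $J^\dagger J=e$ and $eJ=eW_wJ=0$. Following the Halmos–McLaughlin construction, put
$$\psi=\phi+J(e-\phi^\dagger\phi)^{1/2}.$$
Then $\psi^\dagger\psi=e$ and $\psi e=\psi$, so $\psi$ is a partial isometry. Moreover
$$(\psi W_w)^{N+1}=\psi W_w(\phi W_w)^N,\qquad e(\psi W_w)^{N+1}=(\phi W_w)^{N+1}.$$
Hence $\psi$ and $\phi$ recognize the same language. ∎

## 5. One stack with cancellation: the lower bound

**Proposition 7.** *For each prime field $K$, unsatisfiability reduces in logspace to nilpotency of matrices over $\mathrm{St}(K)$ with entries in $\{0,\pm1,\pm a,\pm a^*,\pm b,\pm b^*\}$.*

Let $t$ be a central indeterminate. A matrix $M$ is nilpotent exactly when $I-tM$ has a polynomial inverse, since its power series inverse is $\sum_j t^jM^j$. We also use the Schur complement rule: if one diagonal block is invertible, a block matrix is invertible exactly when the corresponding Schur complement is.

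In this section a *circuit* has inputs $t$ and $0$, binary gates $+,-,\times$, and no other constants. Its gates compute elements of $t\mathbb Z[t]$.

### 5.1 Evaluating circuits on the stack

**Lemma 8.** *Suppose each entry of $I-N(t)$ is given as a sum of terms $\pm fX$, where $f$ is a gate of a given circuit and $X\in\{1,a,a^*,aa^*\}$. One can compute in logspace a matrix $M$, with entries as in Proposition 7, such that over every field $K$,*
$$M\text{ is nilpotent}\iff N(t)\text{ is invertible over }\mathrm{St}(K)[t].$$
*If the data contain no minus signs, neither does $M$.*

*Proof.* Gates become subroutines, with return addresses kept on the stack. Every step costs a factor $t$. We absorb this cost by evaluating the circuit at a power of $t$.

Let $f_1,\dots,f_r$ be the gates in topological order. Give each call described below its own address $u\in\{a,b\}^\ell$, where $\ell\ge2$ is logarithmic in the input size. Put
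$$c=4\ell(r+1),\qquad \sigma_i=c-4\ell i.$$

Build a weighted graph with a *main* vertex for each index of $N$. Add *inner* vertices $\mathrm{in}_i$ and $\mathrm{out}_i$ for each gate, and $\mathrm{mid}_i$ for each product gate. An edge $v\to v'$ contributes to entry $(v',v)$, so later edges multiply on the left.

A *call of gate $j$ from $v$ to $v'$ with factor $\pm t^dX$* consists of the two edges
$$v\xrightarrow{\ t^\ell u\ }\mathrm{in}_j,\qquad \mathrm{out}_j\xrightarrow{\ \pm t^{d-\ell}Xu^*\ }v'.$$
Connect $\mathrm{in}_i$ to $\mathrm{out}_i$ as follows.

* For input $0$, use no edge. For input $t$, use one edge of weight $t^{c-\sigma_i}$.
* For $f_i=f_j\pm f_k$, use parallel calls of $j$ and $k$, with factors $t^{\sigma_j-\sigma_i}$ and $\pm t^{\sigma_k-\sigma_i}$.
* For $f_i=f_jf_k$, use calls of $j$ and $k$ in series through $\mathrm{mid}_i$, with factors $t^{\sigma_j}$ and $t^{\sigma_k-\sigma_i}$.

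For each term $\pm f_jX$ of $I-N$, add a call of $j$ between the corresponding main vertices, with factor $\pm t^{\sigma_j}X$. Every call has $d\ge4\ell$.

Consider the paths of nonzero weight from $\mathrm{in}_i$, stopped on first reaching $\mathrm{out}_i$. We claim that:

* they have bounded length and stay among the vertices of gates $1,\dots,i$;
* those reaching $\mathrm{out}_i$ have scalar weights, with sum $t^{-\sigma_i}f_i(t^c)$.

This follows by induction on $i$. After a call pushes $u$, the path to $\mathrm{out}_j$ has scalar weight. Since $u^*u=1$ and $u'^*u=0$ for every other address $u'$, only the matching return edge survives. The call therefore contributes its factor times $t^{-\sigma_j}f_j(t^c)$. The factors above then give the claimed sums.

Let $H$ be the adjacency matrix. Its inner block is nilpotent. Indeed, a long path of nonzero weight from $\mathrm{in}_i$ or $\mathrm{mid}_i$ reaches $\mathrm{out}_i$ in bounded time. An inner edge from $\mathrm{out}_i$ leads to $\mathrm{mid}_{i'}$ or $\mathrm{out}_{i'}$ with $i'>i$.

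By the claim, the Schur complement of $I-H$ on the main vertices is $N(t^c)$. Since $N(0)=I$, the matrix $N(t^c)$ has a polynomial inverse exactly when $N(t)$ does.

Finally, each edge has weight $\pm t^jY$, where $j\ge2$ and $Y$ is a product of at most $j$ generators. Subdivide it into $j$ edges, each of weight $\pm t$ times a generator or 1. The new adjacency matrix is $tM$, and eliminating the subdivision vertices from $I-tM$ gives back $I-H$. All exponents are polynomially bounded, so the construction takes logarithmic space. ∎

### 5.2 A matrix that tests divisibility

Put $x=1-a^*$, $y=1-a$ and $\pi=1-aa^*\neq0$. From $a^*a=1$ we get
$$xy=x+y,\qquad yx=x+y-\pi,\qquad x\pi=\pi.$$

**Lemma 9.** *Let $e,h,1-g\in tK[t]$ satisfy $e(1-e)=gh$. Then*
$$N=\begin{pmatrix}1-ex&hx\\(1-g)y-e\,yx&\ 1-ey+h\,yx\end{pmatrix}$$
*is invertible over $\mathrm{St}(K)[t]$ if and only if $g$ divides $e$.*

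*Proof.* We have $N=\begin{pmatrix}1&0\\y&1\end{pmatrix}Q$, where
$$Q=\begin{pmatrix}1-ex&hx\\-gy&1-ey\end{pmatrix}.$$
Since $N(0)=I$, both matrices are invertible as power series. Using the three identities above and $e^2+gh=e$, we compute
$$Q\begin{pmatrix}1-ey&-hx\\gy&1-ex\end{pmatrix}=\begin{pmatrix}1&0\\0&1-e\pi\end{pmatrix},\qquad 
Q\begin{pmatrix}-(e^2/g)\pi\\e\pi\end{pmatrix}=\begin{pmatrix}0\\e\pi\end{pmatrix}.$$
Therefore
$$Q^{-1}=\begin{pmatrix}1-ey&\ -hx-(e^2/g)\pi\\gy&1-ex+e\pi\end{pmatrix}.$$
This is polynomial exactly when $g\mid e^2$. As $g\mid e-e^2$, that is equivalent to $g\mid e$. ∎

### 5.3 Encoding satisfiability

We use Plaisted's encoding of truth assignments by roots of unity [9]. In addition, we need a small circuit for the quotient $h$.

**Lemma 10.** *Fix a prime field $K$. From a CNF formula $\Psi(x_1,\dots,x_n)$ one can compute in logspace a circuit for polynomials $e,h,1-g$ with $e(1-e)=gh$, such that $g\mid e$ in $K[t]$ exactly when $\Psi$ is unsatisfiable.*

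*Proof.* Let $\ell_0,\dots,\ell_n$ be the first $n+1$ primes other than $\operatorname{char}K$, and let $P$ be their product. Put $g=1-(P^2t)^P$. For $\ell=\ell_i$, put
$$u=(P^2t)^{P/\ell},\qquad z=u/\ell^2,\qquad e_i=\ell\sum_{j=0}^{\ell-1}zu^j,\qquad h_i=\sum_{j=0}^{\ell-1}(\ell-j)zu^j.$$

To compute $z$, start from $(P/\ell)^2t$. For each $j\neq i$, replace the current value $z$ by $z(\ell^2z)^{\ell_j-1}$. Multiplications by the primes are done by repeated addition. This gives logspace-constructible circuits for $z$, $u$, $e_i$, $h_i$ and $1-g=u^\ell$.

We have $e_i=(u+\dots+u^\ell)/\ell$. Hence
$$e_i(1-u)=\frac{ug}{\ell},\qquad 1-e_i=\frac{1-u}{\ell}\sum_{j=0}^{\ell-1}(\ell-j)u^j,$$
and so $e_i(1-e_i)=gh_i$.

Call a pair $(e,h)$ *certified* if $e(1-e)=gh$. If $(e,h)$ and $(e',h')$ are certified, then so are
$$(ee',\ he'+e^2h')\qquad\text{and}\qquad(e-ee',\ h-he'+e^2h').$$
These operations arithmetize $\alpha\wedge\beta$ and $\alpha\wedge\neg\beta$. Introduce a new variable $x_0$. Taking negations relative to $x_0$, the two operations build $x_0\wedge\Psi$ from $x_0,\dots,x_n$. Applying them to the pairs $(e_i,h_i)$ gives a circuit for a certified pair $(e,h)$.

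Over the algebraic closure of $K$, the polynomial $g$ has the simple roots $\zeta/P^2$ with $\zeta^P=1$. At such a root, $e_i$ is 1 if $\zeta^{P/\ell_i}=1$ and is 0 otherwise. Every truth assignment occurs, by the Chinese remainder theorem. So $e$ vanishes at all roots of $g$ exactly when $x_0\wedge\Psi$ is unsatisfiable. ∎

Lemmas 10, 9 and 8, applied in that order, prove Proposition 7.

## 6. One stack with cancellation: the upper bound

**Proposition 11.** *Nilpotency of explicitly given matrices over $\mathrm{St}(\mathbb Z[y_1,\dots,y_r])$ is in coNP. Over $\mathrm{St}(\mathbb F_p[y_1,\dots,y_r])$ it is in CH.*

Throughout this section, $\mathrm{St}$ is restricted to the finite set $\Gamma$ of stack symbols occurring in the input.

### 6.1 Testing invertibility

**Lemma 12.** *Invertibility of a matrix over $\mathrm{St}(F)$ can be decided with polynomially many field operations and zero tests, by one algorithm valid for all fields $F$.*

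*Proof.* The matrix $\begin{pmatrix}f&X\\-Y&1\end{pmatrix}$ has Schur complement $f+XY$. Repeated bordering of this kind (Higman's linearization) reduces the problem to
$$L=A+\sum_{a\in\Gamma}(B_aa^*+C_aa),\qquad A,B_a,C_a\in M_n(F).$$
Let $L$ act on finitely supported functions $\xi:\Gamma^*\to F^n$ by
$$(L\xi)(w)=A\xi(w)+\sum_aB_a\xi(aw)+C_b\xi(w'),$$
where the last term is present only if $w=bw'$.

Let $\mathcal R_k\subseteq F^{2n}$ be the space of pairs $(\eta,\xi(\varepsilon))$ such that $\xi$ is supported on words of length less than $k$ and $L\xi=\eta\delta_\varepsilon$. Restricting $\xi$ to the subtrees $\{wa:w\in\Gamma^*\}$ gives $\mathcal R_0=0$ and
$$\mathcal R_{k+1}=\Bigl\{\bigl(Av+\sum_aB_av_a,\ v\bigr):\ (-C_av,v_a)\in\mathcal R_k\text{ for all }a\Bigr\}.\tag{2}$$
The spaces increase, and each determines the next. So they are constant from $k=2n$ on.

We claim that $L$ is invertible if and only if both of the following hold.

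* (a) $\mathcal R_{2n}$ is the graph $\{(\eta,G\eta)\}$ of a matrix $G$ with $(A-\sum_aB_aGC_a)G=I$.
* (b) All sufficiently long products of the matrices $B_aG$ vanish, and likewise for the matrices $GC_a$.

Condition (a) gives the Wiener–Hopf factorization
$$L=(I+U)\,G^{-1}(I+V),\qquad U=\sum_aB_aG\,a^*,\quad V=\sum_aGC_a\,a.$$
Under (b), $U$ and $V$ are nilpotent, so $L$ is invertible.

Conversely, let $L$ be invertible. It acts bijectively on finitely supported functions, so $\mathcal R_{2n}$ is the graph of a matrix $G$. Equation (2) then gives (a).

The operator $U$ shortens words, so $I+U$ acts bijectively, with inverse $\sum_k(-U)^k$. Hence $I+V$ also acts bijectively. Solving length by length, the preimage of $\eta\delta_\varepsilon$ under $I+V$ is $\sum_k(-V)^k\eta\delta_\varepsilon$. This has finite support for every $\eta$, so all long products of the $GC_a$ vanish.

It follows that $I+V$, and therefore $I+U$, is invertible in the algebra itself. An element of the algebra shortens words by a bounded amount, whereas $U^k$ shortens them by exactly $k$. So $U^k$ acts as zero for large $k$, which completes (b).

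Gaussian elimination computes (2) and tests (a). To test (b), iterate $Y\mapsto\sum_aGC_aY$ on subspaces $n$ times, starting from $F^n$, and check that the result is 0. Do the same for the $B_aG$. ∎

### 6.2 A polynomial system

Let $M$ be a matrix over $\mathrm{St}(\mathbb Z[y])$, where $y=(y_1,\dots,y_r)$. In characteristic $p$, first lift the coefficients to $\mathbb Z[y]$.

Unroll the algorithm of Lemma 12 on $I-\lambda M(y)$ into a straight-line program. Zero tests and divisions use the operation sending $z$ to $u=z^{-1}$, or to $u=0$ when $z=0$. In every field this operation is defined by the equations $z^2u=z$ and $u^2z=u$.

Introduce one unknown per step. In polynomial time we obtain a system $\mathcal S_M$ of integer equations of bounded degree with the following property:

> Over any field, given values of $\lambda$ and $y$ extend to a solution of $\mathcal S_M$ exactly when $I-\lambda M(y)$ is not invertible.

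**Lemma 13.** *$M$ is non-nilpotent over $\mathbb F_\kappa[y]$ if and only if $\mathcal S_M$ is solvable over the algebraic closure of $\mathbb F_\kappa$.*

*Proof.* If $M$ is nilpotent, every $I-\lambda M(y)$ is invertible.

Conversely, suppose the system has no solution. By the Nullstellensatz, it has none in an algebraically closed field $\Omega$ containing $K(t)$, where $K=\mathbb F_\kappa(y)$ and $t$ is transcendental over $K$. So $I-\lambda M$ is invertible over $\mathrm{St}(\Omega)$ for every $\lambda\in\Omega$.

Take $\lambda=t$. Apply a $K(t)$-linear projection $\Omega\to K(t)$ to the coefficients of the inverse, and clear denominators. This gives $(I-tM)Y(t)=f(t)I$, with $Y$ polynomial and $0\ne f\in K[t]$. Thus
$$Y(t)=f(t)\sum_jt^jM^j.$$
A coefficient of sufficiently high degree shows that $M$ satisfies a nonzero polynomial over $K$.

If the minimal polynomial of $M$ over $\Omega$ had a root $\mu\ne0$, then $I-\mu^{-1}M$ would be a zero divisor. So the minimal polynomial is a power of the variable, and $M$ is nilpotent. ∎

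Andrews, Garg and Schost [10] proved that solvability of polynomial systems over $\overline{\mathbb Q}$ and over $\overline{\mathbb F}_p$ is in CH. This gives the CH bound in every characteristic.

### 6.3 Certificates modulo a small prime

We use two external results.

**(K)** (Koiran [11]; see also [12, Theorem 3.1].) Suppose an integer polynomial system of size $s$ has a complex solution. Then it has one of the form $(g_1(\alpha),\dots,g_k(\alpha))/b$, where $g_i\in\mathbb Z[X]$, $b$ is a positive integer, and $\alpha$ is a root of an irreducible $f\in\mathbb Z[X]$. Moreover $\deg f$, $\log b$ and the bit lengths of the coefficients of $f$ are at most $2^{s^{O(1)}}$. This statement does not use GRH.

**(Z)** (Liu [13, Theorem 17.1]; also Cureton and Thorner, as quoted in [14, §3.1]. Both extend [15].) There is an absolute constant $\theta<1$ such that no Dedekind zeta function has a zero with real part greater than $\theta$.

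**Lemma 14.** *An integer polynomial system of size $s$ with a complex solution has a solution modulo some prime of bit length $s^{O(1)}$.*

*Proof.* This is Koiran's argument with (Z) in place of GRH. A similar use of (Z) appears in [14].

Take the data of (K). Let $f_0$ be the leading coefficient of $f$ and $n$ its degree. Put $K=\mathbb Q(\alpha)$ and $\Delta=n+\log|\mathrm{disc}\,K|$. Bounding the discriminant by that of the algebraic integer $f_0\alpha$ gives $\Delta\le2^{s^{O(1)}}$.

Fix a nonzero smooth function $\omega\ge0$ supported in $[1,2]$, with Mellin transform $\hat\omega$. For $x\geq2$, the explicit formula for $\zeta_K$ reads
$$\sum_{\mathfrak p,\ j\ge1}\log(\mathrm N\mathfrak p)\,\omega(\mathrm N\mathfrak p^j/x)=\hat\omega(1)x-\sum_\rho\hat\omega(\rho)x^\rho+O(\Delta).$$
Here $\rho$ runs over the nontrivial zeros, of which $O(\Delta\log(|T|+2))$ satisfy $|\mathrm{Im}\,\rho-T|\le1$. The implied constants do not depend on $K$ [16, Chapter 5]. Since $\hat\omega$ decays rapidly, (Z) shows that the right side is
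$$\hat\omega(1)x+O(\Delta x^\theta).$$

On the left, the terms for which $\mathrm N\mathfrak p^j$ is not prime contribute $O(n\sqrt x\log x)$. The remaining terms above prime divisors of $bf_0$ contribute $O(n\log|bf_0|)$. For a suitable $x\le2^{s^{O(1)}}$, the main term exceeds the sum of these errors. So some prime ideal $\mathfrak p$ has prime norm $p\le2x$ with $p\nmid bf_0$.

The solution given by (K) is integral at $\mathfrak p$. It therefore reduces to a solution in $\mathbb F_p$. ∎

To finish the proof of Proposition 11, certify that $M$ is not nilpotent by giving a prime $p$ and a solution of $\mathcal S_M$ in $\mathbb F_p$. Kuperberg [12] uses certificates of the same kind for knottedness.

If $M$ is not nilpotent over $\mathbb Z[y]$, Lemmas 13 and 14 give a certificate of polynomial length. If $M$ is nilpotent, so is every specialization modulo every prime, and no certificate exists. Certificates can be checked in polynomial time. ∎

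## 7. Proof of Theorem B

By Proposition 1, the class in question is $\mathrm{Nil}(\mathrm{St}(R))$.

**Upper bounds.** By Lemma 3, each language in the class is a finite intersection of languages in classes $\mathrm{Nil}(\mathrm{St}(K))$, where the type of $K$ lies in $\chi(R)$.

For $K=\mathbb B$, encode a matrix as the single wiring $\sum_{i,j}q_iM_{ij}q_j^*$, with fresh unary symbols $q_i$. This encoding is injective and multiplicative. Nilpotency of Boolean unary wirings of bounded height is decidable in polynomial time [3].

For a field $K$, Lemma 5 and Proposition 11 give coNP in characteristic 0 and CH in characteristic $p$. The classes P, coNP and CH are closed under intersection.

**Lower bounds.** If $\chi(R)$ contains 0 or a prime, Proposition 7 and Lemma 4 give $\mathrm{coNP}\subseteq\mathrm{Nil}(\mathrm{St}(R))$.

Suppose $\chi(R)=\{\mathbb B\}$. Arithmetize a monotone Boolean circuit by replacing true, false, $\vee$ and $\wedge$ with $t$, $0$, $+$ and $\times$. Let $f$ be the output. Then $1-f$ has a polynomial inverse over $\mathbb Q$ exactly when the circuit is false. Lemma 8 expresses this as nilpotency of a matrix with nonnegative coefficients, which transfers to $R$ by the remark after Lemma 4. Monotone circuit value is P-complete under logspace reductions, and P is closed under complement. Hence $\mathrm P\subseteq\mathrm{Nil}(\mathrm{St}(R))$. ∎

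The encoding of matrices above also works when the $q_i$ are distinct words of equal length over $\{a,b\}$. Propositions 7 and 11 therefore give a purely algebraic consequence.

**Corollary 15.** *Deciding whether a given element of*
$$\mathbb Z\langle a,b,a^*,b^*\mid a^*a=b^*b=1,\ a^*b=b^*a=0\rangle,$$
*written as a sum of monomials, is nilpotent is coNP-complete.*
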